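\documentclass[12pt]{article}
\usepackage{a4wide,amsmath,amssymb,amsthm,hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{hypothesis}[theorem]{Hypothesis}
\numberwithin{equation}{section}
\def\R{\mathbb R}
\def\T{\mathbb T_*}
\def\E{\mathcal E}
\def\F{\mathcal F}
\def\J{\mathcal J}
\def\K{\mathcal K}
\def\Orb{\mathcal O}
\def\cP{\mathcal P}
\def\cQ{\mathcal Q}
\def\cR{\mathcal R}
\def\cS{\mathcal S}
\def\cV{\mathcal V}
\def\g{\mathfrak g}
\def\n{\mathbf n}
\def\one{\mathbf 1}
\def\eps{\varepsilon}
\def\osc{\mathrm{osc}}
\def\LK{\mathrm{LK}}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\saw}{saw}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\ad}{ad}

\title{The de Haas--van Alphen effect for Fermi surfaces of arbitrary topology}
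\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study a periodic Schr\"odinger operator in $\R^3$ in a constant magnetic field of small strength $h$, at an energy where the Fermi surface is smooth and meets no band crossing. The surface may have any genus, and its plane sections may be open or chaotic. We prove Onsager's quantization rule for the integrated density of states and for the pressure, uniformly in the direction of the field and down to zero temperature. For non-degenerate directions we deduce the Lifshitz--Kosevich formula: the oscillating terms have sizes $h^{3/2}$ and $h^{5/2}$, and the remainders are $O(h^{2-\eps})$ and $O(h^{3-\eps})$. The formula for the magnetization follows for temperatures above $h^{3/2-\eps}$, and for all temperatures, zero included, if the sections lie in parallel strips.
\end{abstract}

\tableofcontents

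\section{Introduction}

The magnetization of a cold metal oscillates as a function of the inverse magnetic field. Onsager \cite{On} identified the frequencies with the extremal cross-sections of the Fermi surface, and Lifshitz and Kosevich \cite{LK} computed the amplitudes. Their formula is the standard tool for measuring Fermi surfaces \cite{Sh}. Its usual derivation has two steps. The Schr\"odinger operator is first replaced by a Peierls--Onsager effective Hamiltonian, and the states of the latter are then counted semiclassically.

The first step has been justified in increasing generality \cite{Be,GRT,HS1,Ne,GMS,PST}. Cornean, Helffer and Purice \cite{CHP1,CHP2} extended it to overlapping and topologically non-trivial bands, the setting of metals and semimetals. Their work is our starting point. We ask whether the prediction for which the substitution is made is true in that setting.

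\subsection{Informal overview}

In a constant field $hb$, $|b|=1$, the quasi-momentum of an electron moves along a section of the Fermi surface by a plane orthogonal to $b$. Onsager's rule says that closed sections carry Bohr--Sommerfeld levels and that open sections do not contribute to the oscillations.

The closest rigorous result known to us is that of Helffer and Sj\"ostrand \cite{HS2}, see also \cite{Sj}. They established the effect for Fermi surfaces whose sections are closed curves, by applying the Bohr--Sommerfeld rule to the effective operator. Later work treats confined gases \cite{CR}, the zero-field susceptibility \cite{BCS} and a two-dimensional model of graphene \cite{BZ}. A general Fermi surface, such as that of copper, raises three further difficulties.
\begin{itemize}
\item Sections may be unbounded. Their description is Novikov's problem \cite{No}, and some of them are chaotic \cite{Zo,Dy,DMN}. No quantization rule describes the corresponding spectrum.
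\item Electrons tunnel at the saddle points of the sections \cite{AG}. For irrational $b$, every plane passes arbitrarily close to infinitely many saddles.
\item The oscillating part of the integrated density of states has size $h^{3/2}$, which is below the usual Weyl remainder $O(h)$. At zero temperature one must therefore follow the motion for a number of cyclotron periods that is a power of $1/h$, far beyond the Ehrenfest time of a saddle.
\end{itemize}
Our results are the following.
\begin{itemize}
\item Onsager's rule holds for every regular Fermi surface and every direction, with an explicit remainder (Theorem \ref{T-I}). We assume no spectral gap, no isolated family of bands and no triviality of a Bloch bundle.
\item For non-degenerate directions, the Lifshitz--Kosevich formula holds for the density of states, the pressure and its derivatives, whatever the open orbits do (Theorem \ref{T-II}).
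\item If the sections lie in parallel strips, the formula for the magnetization holds uniformly down to zero temperature (Theorem \ref{T-III}).
\end{itemize}
The formulas themselves, including the Berry phase and the orbital moment, are those of the physics literature \cite{LK,Ro,RB,AWDG}. What is new is their proof in this generality.

We do not construct a global effective Hamiltonian. We write the density of states as an integral, over the Fermi surface, of spectral measures of coherent states. Their Green function satisfies a scalar differential equation along the orbit. This determines the measure up to an error inversely proportional to the time the orbit needs to come very close to a stationary point. Since the flow preserves a measure, this error is small on average, and no classification of orbits is needed.

Several ingredients are classical: the auxiliary variable of \cite{GRT,GMS}, the $k\cdot p$ correction \cite{LuK}, coherent states carried along an orbit \cite{PU}, Pleijel's inequality \cite{Pl} and Mourre's method \cite{JMP}.

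\subsection{Notation}

Let $\Gamma\subset\R^3$ be a lattice with unit cell $\E$, reciprocal lattice $\Gamma_*$ and Brillouin torus $\T=\R^3/\Gamma_*$. Scalar products are antilinear in the first factor, $\|\cdot\|_2$ is the Hilbert--Schmidt norm, and $\langle x\rangle=(1+|x|^2)^{1/2}$. Coordinates refer to a positive orthonormal frame $(e_1,e_2,b)$. Constants never depend on $h$ or on the temperature $T\in[0,1]$. In Sections \ref{S-window} and \ref{S-smooth} they do not depend on $b$ either. We write $O(h^\infty)$ for an error which is $O(h^m)$ for any prescribed $m$, once the finite iterations below are carried far enough.

\section{The problem}

\subsection{The unperturbed Hamiltonian}

Let $V\geq1$ be a bounded $\Gamma$-periodic function and $A^\circ$ a smooth real $\Gamma$-periodic vector potential. The lower bound on $V$ only fixes the origin of energies. The Bloch fibres are
\[
\widehat H(k)=(-i\nabla+k-A^\circ)^2+V\quad\text{in }\F=L^2(\R^3/\Gamma).
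\]
We fix a Fermi level $\mu$ and set $\Sigma=\{k\in\T:\mu\text{ is an eigenvalue of }\widehat H(k)\}$.

\begin{hypothesis}\label{H-I}
The set $\Sigma$ is not empty. At each $k\in\Sigma$ the eigenvalue $\mu$ is simple and the corresponding band function has non-zero gradient.
\end{hypothesis}

This is assumed throughout. By compactness there is a closed interval $I$ centred at $\mu$ such that each $\widehat H(k)$ has at most one eigenvalue $\lambda(k)$ in a fixed neighbourhood of $I$, and $v=\nabla\lambda\neq0$. We write $\psi(k)$ for a normalized eigenvector. Different sheets of $\Sigma$ may belong to different bands. We give $\Sigma$ the measure $d\sigma=|v|^{-1}d(\text{area})$ and set $n_0=(2\pi)^{-3}\sigma(\Sigma)$. This is the density of states at $\mu$ in zero field.

\subsection{The magnetic Hamiltonian}

In $L^2(\R^3)$ let
\[
K=-i\nabla-hx_1e_2,\qquad \Pi=K-A^\circ,\qquad H=H^h=\Pi^2+V .
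\]
The integrated density of states and the trace per unit volume are
\[
N_h(E)=|\E|^{-1}\Tr\big(\one_\E\one_{(-\infty,E]}(H)\one_\E\big),\qquad \tau_h(F)=\int F\,dN_h .
\]
The pressure and the magnetization along $b$ are
\[
P(h,T)=\tau_h(F_T),\qquad M(h,T)=\partial_hP(h,T),
\]
where $F_T(E)=T\log(1+e^{(\mu-E)/T})$ and $F_0(E)=(\mu-E)_+$. We write $f_T(\zeta)=-F_T'(\mu+\zeta)$ for the Fermi function.

For $F$ in the Schwartz class, $\tau_h(F)$ is smooth in $h$. Its Taylor coefficients at $h=0$ define distributions $\mathfrak n_j$, which are smooth near $\mu$ (Section \ref{S-smooth}). We can thus define
\[
N^{(j)}=\mathfrak n_j(\one_{(-\infty,\mu]}),\qquad P_j(T)=\mathfrak n_j(F_T)\quad(0\le T\le1).
\]
Here $P_1$ is the spontaneous magnetization and $2P_2$ the zero-field susceptibility. If $A^\circ=0$, complex conjugation gives $N^{(1)}=P_1=0$.

\subsection{The cyclotron orbits}

Let $r(k)=|v(k)\times b|$. The flow
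\[
\dot k_t=v(k_t)\times b
\]
preserves $\Sigma$ and $\sigma$. We always lift its trajectories to $\R^3$, where they stay in planes orthogonal to $b$.

\begin{lemma}\label{L-geo}
We have $|\dot r|\le Cr$. There are $t_1,c>0$ such that, if $k_0\in\Sigma$ and $r_0=r(k_0)>0$, then $|k_t-k_0|\ge r_0|t|/2$ for $|t|\le3t_1$. The points of the lifted Fermi surface in $k_0+b^\perp$ within distance $cr_0$ of $k_0$ lie on the arc $\{k_t:|t|<t_1\}$, whose curvature is $O(1/r_0)$.
\end{lemma}
\begin{proof}
The first claim follows from $\dot v=\lambda''\dot k$. The function $\xi\mapsto r_0^{-2}(\lambda(k_0+r_0\xi)-\mu)$ on $b^\perp$ has unit gradient at $0$ and uniformly bounded derivatives on a fixed disc, and $(k_t-k_0)/r_0$ is its Hamiltonian trajectory. The implicit function theorem gives the rest.
\end{proof}

An orbit is \emph{closed} if its lift is a non-constant periodic curve. The closed orbits on $\Sigma$ form a one-dimensional manifold $\Orb$ with local coordinate $y=b\cdot k$, and $d\sigma=dy\,dt$ on their union. The period $t_\gamma$ of $\gamma\in\Orb$ exceeds $3t_1$, so $\Orb$ has finite length. We set
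\begin{gather*}
S_\gamma=\oint_\gamma k_2\,dk_1,\qquad
\phi_\gamma=i\oint_\gamma\langle\psi,d\psi\rangle-\oint_\gamma\mathfrak m\,dt,\qquad
\mathfrak m=\im\langle\partial_1\psi,(\widehat H-\lambda)\partial_2\psi\rangle,\\
\Theta_\gamma=S_\gamma/h+\phi_\gamma+\pi\pmod{2\pi}.
\end{gather*}
Thus $S_\gamma$ is the signed area, and $\phi_\gamma$ combines the Berry phase and the orbital moment. Primes on functions of $\gamma$ denote derivatives in $y$.

\subsection{The main results}

Let $\saw\Theta=\frac12-\{\Theta/2\pi\}$, whose Fourier series is $\sum_{n\ge1}\sin(n\Theta)/\pi n$, and let $\mathsf R(x)=x/\sinh x$. Onsager's rule predicts the oscillating terms
\[
N_\osc=\frac h{4\pi^2}\int_\Orb\saw\Theta_\gamma\,dy,\qquad
P_\osc=-\frac{h^2}{4\pi^3}\sum_{n\ge1}\int_\Orb\mathsf R\Big(\frac{\pi nt_\gamma T}h\Big)\frac{\cos n\Theta_\gamma}{n^2t_\gamma}\,dy .
\]
The remainders are expressed through
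\[
u=\frac h{h+r^2},\quad U_\gamma=\oint_\gamma u\,dt,\quad
\J=\int_\Sigma u\,d\sigma,\quad
\K=\int_\Orb\min\Big\{1,\frac{U_\gamma}{|\sin(\Theta_\gamma/2)|}\Big\}dy .
\]
We always have $\J\ge ch$ and $\int_\Orb U_\gamma\,dy\le\J$. If $\pm b$ are regular values of the Gauss map $v/|v|$, then $r$ is comparable to the distance from its finitely many zeros, and $\J=O(h\log(1/h))$. The term $\K$ accounts for the jumps of $\saw$.

\begin{theorem}\label{T-I}
For every $\eps>0$ there are $C,h_0>0$ such that, for all directions $b$, all $0<h\le h_0$ and all $0\le T\le1$,
\begin{align*}
\big|N_h(\mu)-N^{(0)}-hN^{(1)}-N_\osc\big|&\le Ch^{1-\eps}(\J+\K),\\
\big|P(h,T)-P_0(T)-hP_1(T)-h^2P_2(T)-P_\osc\big|&\le Ch^{2-\eps}\J .
\end{align*}
\end{theorem}

For the next results we fix the direction.

\begin{hypothesis}\label{H-II}
(i) The vectors $\pm b$ are regular values of the Gauss map. (ii) $|S'|$ is bounded below outside a compact subset of $\Orb$. (iii) $S''\ne0$ wherever $S'=0$.
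\end{hypothesis}

Conditions (i) and (ii) hold for almost every $b$ (Subsection \ref{SS-cases}), and (iii) is needed to write the Lifshitz--Kosevich formula. The orbits with $S'=0$ are called \emph{extremal}; there are finitely many. For each of them put
\[
a_\gamma=\frac1{\pi(2\pi)^{3/2}|S_\gamma''|^{1/2}},\qquad
\Theta_{\gamma,n}=n\Theta_\gamma+\frac\pi4\sgn S''_\gamma,\qquad
\mathsf R_{\gamma,n}=\mathsf R\Big(\frac{\pi nt_\gamma T}h\Big).
\]
With sums over extremal orbits and over $n\ge1$, let
\begin{gather*}
N_\LK=h^{3/2}\sum_{\gamma,n}\frac{a_\gamma}{n^{3/2}}\sin\Theta_{\gamma,n},\qquad
P_\LK=-h^{5/2}\sum_{\gamma,n}\frac{a_\gamma\mathsf R_{\gamma,n}}{t_\gamma n^{5/2}}\cos\Theta_{\gamma,n},\\
M_\LK=-h^{1/2}\sum_{\gamma,n}\frac{a_\gamma S_\gamma\mathsf R_{\gamma,n}}{t_\gamma n^{3/2}}\sin\Theta_{\gamma,n}.
\end{gather*}
Note that $\partial_hP_\LK=M_\LK+O(h^{3/2})$. We write
\[
\cQ(h,T)=P(h,T)-P_0(T)-hP_1(T)-h^2P_2(T)-P_\LK .
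\]

\begin{theorem}\label{T-II}
Assume Hypothesis \ref{H-II} and let $\eps>0$. As $h\searrow0$:
\begin{enumerate}
\item $N_h(\mu)=N^{(0)}+hN^{(1)}+N_\LK+O(h^{2-\eps})$.
\item $\cQ(h,T)=O(h^{3-\eps})$, uniformly for $0\le T\le1$.
\item For each $j\ge1$, $\partial_h^j\cQ(h,T)=O\big(h^{2-\eps}\min(T,h)^{1-2j}\big)$, uniformly for $h^2\le T\le1$. In particular,
\[
M(h,T)=P_1(T)+M_\LK+O\big(h^{2-\eps}/\min(T,h)\big).
\]
\end{enumerate}
\end{theorem}

Thus, for $T$ of order $h$, the formula may be differentiated any number of times. For the magnetization the remainder is $o(h^{1/2})$ as long as $T\ge h^{\alpha}$ with $\alpha<3/2$. One geometric condition removes this restriction.

\begin{hypothesis}\label{H-III}
For some choice of $e_2\perp b$ and some $c,C>0$, the coordinate $k_2$ varies by at most $C$ on each connected component of each section of $\{k\in\R^3:|\lambda(k)-\mu|<c\}$ by a plane orthogonal to $b$.
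\end{hypothesis}

\begin{theorem}\label{T-III}
Assume Hypotheses \ref{H-II} and \ref{H-III} and let $\eps>0$. Then, uniformly for $0<T\le1$,
\[
M(h,T)=P_1(T)+M_\LK+O(h^{1-\eps}).
\]
At $T=0$ the pressure is locally Lipschitz for small $h>0$, and the same formula holds wherever it is differentiable.
\end{theorem}

\subsection{Particular cases and scope}\label{SS-cases}

\paragraph{Typical directions.} Condition (i) holds for almost every $b$ by Sard's theorem. The points where $v\parallel b$ then depend smoothly on $b$. If $s(b)\ne\tilde s(b)$ are lifts of two of them, the gradient of $b\cdot(s-\tilde s)$ is $s-\tilde s$. Hence, for almost every $b$, no plane orthogonal to $b$ contains two such points. Closed orbits have bounded diameter \cite[Lemma 2.1]{DMN}. Orbits which leave every compact subset of $\Orb$ therefore spend almost all their period near a single such point, where $|b\cdot v|=|v|$. Since $S'=-\oint b\cdot v\,dt$, condition (ii) follows.

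\paragraph{Pockets and strips.} If the lifted Fermi surface consists of bounded pockets, as in a semimetal, Hypothesis \ref{H-III} holds for every $b$. The pockets need not be convex and may carry Chern numbers. The hypothesis also allows open orbits confined to strips. For a generic band function and completely irrational $b$, open orbits of any other kind occur at one energy at most \cite{Dy}, \cite[Theorem 2.4]{DMN}. We do not use this fact.

\paragraph{Free electrons.} For $V=1$, $A^\circ=0$ and small $\mu-1>0$, summing over Landau levels gives $N_h(\mu)=N^{(0)}+N_\LK-h^2/(48\pi^2\sqrt{\mu-1})+O(h^4)$. So the exponent $2$ in Theorem \ref{T-II}(1) cannot be increased.

\paragraph{What is not covered.} Unlike \cite{CHP1}, we treat only constant perturbing fields. We do not treat spin or band crossings on the Fermi surface. Without Hypothesis \ref{H-III} we do not know whether the formula for $M$ holds pointwise for $T\le h^{3/2}$.

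\section{The density of states in a narrow window}\label{S-window}

Fix $\delta\in(0,1/100)$ and let $w=h^{1-\delta}$. Put $\Theta_\gamma(\zeta)=\Theta_\gamma+t_\gamma\zeta/h$. Let $N_\osc(\zeta)$, $\K(\zeta)$ and $N_\LK(\zeta)$ be obtained by replacing $\Theta_\gamma$ with $\Theta_\gamma(\zeta)$. Since $U_\gamma\ge ch$, averaging over a period in $\zeta$ gives
\begin{equation}\label{F-Kav}
\int_Z\K(\zeta)\,d\zeta\le C|Z|\,\J\log(1/h)\quad\text{for all intervals $Z$ with }|Z|\ge h.
\end{equation}
The main step of the paper is the following statement.

\begin{theorem}\label{T-window}
There is a number $c_h$ such that, for $-w\le\zeta\le w$,
\[
N_h(\mu+\zeta)=c_h+n_0\zeta+N_\osc(\zeta)+O\big(h^{1-8\delta}(\J+\K(\zeta))\big).
\]
\end{theorem}

The local small parameter is $\theta(k)=w/(\sqrt h\,r(k))$. Let
\[
\Sigma_0=\{k\in\Sigma:\theta\le h^\delta\}=\{k\in\Sigma:r\ge h^{1/2-2\delta}\}.
\]
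We have $\theta^2\le2h^{-2\delta}u$ wherever $u\le1/2$, and $u\ge h^{4\delta}/2$ outside $\Sigma_0$. Hence
\begin{equation}\label{F-Sigma0}
\sigma(\Sigma\setminus\Sigma_0)\le2h^{-4\delta}\J,\qquad\int_{\Sigma_0}\theta^2d\sigma\le2h^{-2\delta}\J .
\end{equation}
In this section $J=\mu+(\zeta_1,\zeta_2]$ with $-w\le\zeta_1<\zeta_2\le w$.

\subsection{An auxiliary oscillator}

In $L^2(\R_q)$ let $p=-i\partial_q$, $\kappa=qe_1+pe_2$ and $\Lambda=\kappa^2=q^2+p^2$. Let $g=\pi^{-1/4}e^{-q^2/2}$, and let $\iota:\F\to L^2(\R)\otimes\F$ be the map $e\mapsto g\otimes e$. We define, through its quadratic form,
\[
H_k=(-i\nabla+k+\sqrt h\kappa-A^\circ)^2+V=\widehat H(k)+\sqrt h\,D+h\Lambda,\qquad D=\kappa\cdot\nabla_k\widehat H(k).
\]
For $\xi\perp b$, the Weyl operator $W(\xi)=e^{i(\xi_2q-\xi_1p)}$ satisfies
\begin{equation}\label{F-cov}
W(\xi)^*\kappa W(\xi)=\kappa+\xi,\qquad W(\xi)^*H_kW(\xi)=H_{k+\sqrt h\xi}.
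\end{equation}

\begin{lemma}\label{L-trace}
We have $\tau_h(\one_J)=(2\pi)^{-3}\int_{\T}\|\one_J(H_k)\iota\|_2^2\,dk$ and $\|\one_J(H_k)\Lambda^{-3}\|_2\le C$.
\end{lemma}
\begin{proof}
The operator $\widetilde H=(-i\nabla+\sqrt h\kappa-A^\circ)^2+V$ in $L^2(\R^3)\otimes L^2(\R)$ is periodic, with Bloch fibres $H_k$. From $[q,p]=i$ we get
\[
e^{i\sqrt hx\cdot\kappa}(-i\nabla+\sqrt h\kappa)e^{-i\sqrt hx\cdot\kappa}=-i\nabla-\tfrac h2\,b\times x .
\]
After a scalar change of gauge, $\widetilde H$ is therefore conjugate to $H\otimes1$ by a unitary-valued function of $x$. Comparing integral kernels gives $\|\one_J(H)\one_\E\|_2=\|\one_J(\widetilde H)(\one_\E\otimes g)\|_2$. The Bloch decomposition now gives the first claim.

With $B=(\sqrt hD+h\Lambda)\widehat H(k)^{-1}$ we have $H_k^{-1}=\widehat H(k)^{-1}(1-B)+H_k^{-1}B^2$ on $\F$-valued Schwartz functions. In $\F$, the operator $\widehat H(k)^{-1}$ is Hilbert--Schmidt and $(\nabla_k\widehat H)\widehat H(k)^{-1}$ is in the Schatten class of order $4$. The polynomials in $\kappa$ which occur have degree at most $4$, and $\Lambda^{-1}$ is Hilbert--Schmidt in $L^2(\R)$. Thus $\|H_k^{-1}\Lambda^{-3}\|_2\le C$.
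\end{proof}

\subsection{Division by the Hamiltonian}

Let $\cS=\cS(\R;\F)$, with the norms $\|\Lambda^m\Phi\|$. A vector, linear form or operator on $\cS$ is called $O(\alpha)$ if, after division by $\alpha$, it stays in a bounded or equicontinuous family. Parity refers to $q\mapsto-q$. A \emph{Gaussian vector} is $g$ times an $\F$-valued polynomial whose degree is bounded independently of $h$ and $k$.

For complex $|\zeta|\le2w$ put $L_k=H_k-\mu-\zeta$. If $\lambda(k)\in I$, let $G$ be the inverse of $\widehat H(k)-\mu$ on $\psi^\perp$, extended by zero on $\psi$. For $f\in\cS(\R)$ let $\cV f=(1-\sqrt hGD)f\psi$. A direct computation gives
\begin{equation}\label{F-LV}
L_k\cV f=(\lambda-\mu+\sqrt h\,v\cdot\kappa)f\psi+\big[h(\Lambda-DGD)-\zeta\big]f\psi-\sqrt h(h\Lambda-\zeta)GDf\psi .
\end{equation}

Let $k\in\Sigma$ with $r>0$, and let $\Psi=g\psi$. Write the projection of $v$ on $b^\perp$ as $r\n$, and put $\n'=b\times\n$. A rotation $e^{is(\Lambda-1)}$ takes $(\n\cdot\kappa,\n'\cdot\kappa)$ to $(q,p)$. It preserves $g$, $\Lambda$ and parity. We use the representation in which $q_\n=\n\cdot\kappa$ is multiplication by the variable. For $\Phi\in\cS$ and $f=\langle\psi,\Phi\rangle_\F$, define
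\[
\ell_0(\Phi)=\frac{f(0)}{g(0)},\qquad\tilde f=\frac{f-\ell_0(\Phi)g}{q_\n},\qquad\cP_0\Phi=G\Phi+\frac{\cV\tilde f}{\sqrt h\,r}.
\]

\begin{lemma}\label{L-div}
Suppose $\theta(k)\le Ch^\delta$ and fix $j_0\ge2$. There are a linear form $\ell$ and operators $\cP,\cR$ on $\cS$, polynomial in $\zeta$, such that $\cP$ maps into the domain of $H_k$ and
\begin{equation}\label{F-div}
\Phi=\ell(\Phi)\Psi+L_k\cP\Phi+\cR\Phi,\qquad\|\Lambda^m\cR\Phi\|\le C_m\theta^{j_0}\|\Lambda^{m+2j_0}\Phi\|.
\end{equation}
Moreover $\ell=\ell_0+\ell_1+O(\theta^2)$, where $\ell_1=O(\theta)$ vanishes on even vectors, and these forms are supported at $q_\n=0$. Finally, $\cP=\cP_0(1+O(\theta))$, and $\cP$ preserves Gaussian vectors.
\end{lemma}
\begin{proof}
By \eqref{F-LV}, $\Phi=\ell_0(\Phi)\Psi+L_k\cP_0\Phi+\cR_0\Phi$, where $\cR_0=\cR_-+\cR_+$ and
\begin{align*}
\cR_-\Phi&=-\sqrt hDG\Phi-(\sqrt h\,r)^{-1}\big[h(\Lambda-DGD)-\zeta\big]\tilde f\psi,\\
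\cR_+\Phi&=-(h\Lambda-\zeta)G\Phi+r^{-1}(h\Lambda-\zeta)GD\tilde f\psi .
\end{align*}
The map $f\mapsto\tilde f$ reverses parity, and Hardy's inequality gives $\|\Lambda^m\tilde f\|\le C_m\|\Lambda^{m+1/2}f\|$. So $\cR_-=O(\theta)$ reverses parity, and $\cR_+=O(w/r)=O(\theta^2)$. Each of them loses at most two powers of $\Lambda$. Both preserve Gaussian vectors, and both preserve vanishing near $q_\n=0$. Take
\[
\ell=\ell_0\sum_{j<j_0}\cR_0^j,\qquad\ell_1=\ell_0\cR_-,\qquad\cP=\cP_0\sum_{j<j_0}\cR_0^j,\qquad\cR=\cR_0^{j_0}.\qedhere
\]
\end{proof}

Let $\delta'=\delta/10$. We call $k$ \emph{elliptic} unless $\lambda(k)$ is defined and $|\lambda-\mu|<\frac14h^{-\delta'}(\sqrt h\,r+w)$. At an elliptic point with $\lambda\in I$ take $\cP_0\Phi=G\Phi+(\lambda-\mu)^{-1}\cV f$. At the other elliptic points take $\cP_0=(\widehat H(k)-\mu)^{-1}$. By \eqref{F-LV}, $L_k\cP_0=1+O(h^{\delta'})$ in both cases. Iteration gives
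\begin{equation}\label{F-ell}
1=L_k\cP+O(h^\infty)\quad\text{on }\cS\qquad(k\text{ elliptic}).
\end{equation}

\subsection{Reduction to the Fermi surface}

Let $\nu_k$ be the spectral measure of $H_k$ in the state $\Psi$, and let $\rho_k=(\sqrt{\pi h}\,r(k))^{-1}$.

\begin{proposition}\label{P-red}
$\displaystyle\tau_h(\one_J)=(2\pi)^{-3}\int_{\Sigma_0}\big(1+O(\theta^2)\big)\rho_k^{-1}\nu_k(J)\,d\sigma+O(h^{1-7\delta}\J)$.
\end{proposition}
\begin{proof}
In the polynomial identities \eqref{F-div} and \eqref{F-ell}, apply $\one_J(H_k)(H_k-\mu)^j$ to the coefficient of $\zeta^j$ and sum over $j$. The term $L_k\cP$ telescopes to zero. The coefficients of the remainder are controlled by Cauchy's inequalities, and its Hilbert--Schmidt norm by Lemma \ref{L-trace}. At elliptic points this gives $\|\one_J(H_k)\iota\|_2=O(h^\infty)$.

The non-elliptic points with $r<2h^{1/2-2\delta}$ lie within $O(h^{1-3\delta})$ of $\{k\in\Sigma:u\ge ch^{4\delta}\}$. Their volume is $O(h^{1-7\delta}\J)$, and so is their contribution, by Lemma \ref{L-trace}.

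The other non-elliptic points lie in the tube
\[
\{k+\sqrt h\,s\,\n(k):k\in\Sigma_0,\ |s|\le h^{-\delta'}\},
\]
as one sees by taking the nearest point of $\Sigma$ in the same plane. Since $\sqrt h|s|\le h^\delta r$, Lemma \ref{L-geo} shows that this parametrization is injective. The volume element is $\sqrt h\,r(1+\alpha_ks)\,ds\,d\sigma$, with $\alpha_k=O(\theta)$ independent of $s$.

By \eqref{F-cov}, the integrand of Lemma \ref{L-trace} at such a point is $\|\one_J(H_k)W(s\n)\iota\|_2^2$, and $W(s\n)g=g_s:=g(q_\n-s)$. Apply \eqref{F-div} to $g_s\otimes e$, where $e$ runs through an orthonormal basis of $\F$. Since $\theta\langle s\rangle^4\le h^{\delta/2}$, the remainder is $O(h^\infty)$. Thus
\[
\|\one_J(H_k)W(s\n)\iota\|_2^2=\int_J\big\|\ell|_{\zeta=E-\mu}(g_s\otimes\cdot)\big\|_{\F^*}^2\,d\nu_k(E)+O(h^\infty).
\]
By the parity and support properties of $\ell$, the integrand on the right is
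\[
e^{-s^2}\big(1+p(s)+O(\theta^2\langle s\rangle^C)\big),\qquad p\text{ odd},\quad p=O(\theta\langle s\rangle^C).
\]
Its integral against $\sqrt h\,r(1+\alpha_ks)\,ds$ is $\rho_k^{-1}(1+O(\theta^2))$.
\end{proof}

\subsection{Transport along an orbit}

Fix $k=k_0\in\Sigma_0$. Define $t_*=t_*(k)\in(t_1,C/h]$ by
\[
\int_{t_1\le|t|\le t_*}u(k_t)\,dt=h^{4\delta}.
\]
Since $|\dot u|\le Cu$, we have $u(k_t)\le Ch^{4\delta}$ for $|t|\le t_*$. Hence Lemma \ref{L-div} applies along this arc, and $\int_{-t_*}^{t_*}\theta^2dt\le Ch^{2\delta}$. The invariance of $\sigma$ and Chebyshev's inequality give $\sigma\{t_*\le t\}\le2th^{-4\delta}\J$. Summing over dyadic $t$, we obtain
\begin{equation}\label{F-tstar}
\int_{\Sigma_0}\frac{d\sigma}{t_*}\le Ch^{-4\delta}\J\log(1/h).
\end{equation}
This is all we need to know about the global behaviour of the orbits.

Choose eigenvectors $\psi_t$ at $k_t$ with $\langle\psi_t,\dot\psi_t\rangle=0$, and put $\Psi_t=g\psi_t$. Let
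\[
W_t=e^{i\alpha(t)}W(\xi_t),\qquad\xi_t=\frac{k_t-k_0}{\sqrt h},\qquad\alpha(t)=-\frac12\int_0^tb\cdot(\xi\times\dot\xi)\,dt'.
\]
Then $\dot W_t=-ih^{-1/2}W_t\,v(k_t)\cdot\kappa$ and $W_tL_{k_t}=L_{k_0}W_t$. Formula \eqref{F-LV} at $k_t$, with $f=g$, yields
\begin{gather*}
\frac d{dt}(W_t\Psi_t)=W_t\Big[-\frac ihL_{k_t}\cV g-\frac{i\zeta}h\Psi_t+\Xi_t\Big],\\
\Xi_t=i(\Lambda-DGD)\Psi_t+g\dot\psi_t-i\sqrt h\,(\Lambda-\zeta/h)GD\Psi_t .
\end{gather*}
We divide $\Xi_t$ by Lemma \ref{L-div} and put
\[
\beta(t)=\ell(\Xi_t),\qquad Y_t=-\frac ih\cV g+\cP\Xi_t,\qquad\omega(t)=\exp\Big(\frac{i\zeta t}h-\int_0^t\beta\Big).
\]
Then $\frac d{dt}(\omega W_t\Psi_t)=\omega\,(L_{k_0}W_tY_t+O(h^\infty))$. Let $\g(\zeta)=\langle\Psi_0,L_{k_0}^{-1}\Psi_0\rangle$. For $|\im\zeta|\ge h^3$ and $t\im\zeta>0$ we obtain
\begin{equation}\label{F-Green}
\g(\zeta)=\omega(t)\langle\Psi_0,L_{k_0}^{-1}W_t\Psi_t\rangle-\int_0^t\omega\,\langle\Psi_0,W_{t'}Y_{t'}\rangle\,dt'+O(h^\infty).
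\end{equation}
For the error we have used the bound $|\omega(t)|\le Ch^{-1}e^{-t\im\zeta/h}$, which follows from the next lemma.

\begin{lemma}\label{L-beta}
If $\vartheta$ is the polar angle of $\n$, then $\beta=i\mathfrak m-\frac i2\dot\vartheta-\frac{\dot r}{2r}+O(\theta^2)$.
\end{lemma}
\begin{proof}
The even part of $\Xi_t$ is $O(1)$ and its odd part is $O(\theta)$. So $\beta=\ell_0(\Xi_t)+O(\theta^2)$. Let $C_{ij}=\langle\partial_i\widehat H\psi,G\partial_j\widehat H\psi\rangle$. Perturbation theory gives $\partial_i\partial_j\lambda=2\delta_{ij}-2\re C_{ij}$ and $\mathfrak m=\im C_{12}$. Therefore
\begin{equation}\label{F-Xi}
\langle\psi_t,\Xi_t\rangle_\F=i\big(\tfrac12\lambda''(\kappa,\kappa)+\mathfrak m\big)g
=\Big(i\mathfrak m+\tfrac i2\lambda''(\n',\n')+\tfrac12\lambda''(\n,\n')+c_tq_\n^2\Big)g,
\end{equation}
where $c_t$ and $\dot c_t$ are bounded. Since $\dot k=-r\n'$, we have $\dot r=-r\lambda''(\n,\n')$ and $\dot\vartheta=-\lambda''(\n',\n')$.
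\end{proof}

The vector $Y_t$ is Gaussian and $O(1/h)$. Hence
\begin{equation}\label{F-overlap}
|\langle\Psi_0,W_tY_t\rangle|\le Ch^{-1}\langle\xi_t\rangle^Ce^{-|\xi_t|^2/4}.
\end{equation}
By Lemma \ref{L-geo}, this is $O(h^\infty)$ unless $t$ is within $t_1$ of $0$ or of a period. The contribution of short times is
\[
\g_\pm(\zeta)=-\int_0^{\pm t_1}\omega\,\langle\Psi_0,W_tY_t\rangle\,dt .
\]

\begin{lemma}\label{L-gpm}
The functions $\g_\pm$ are holomorphic and $O(\rho_k)$ for $|\zeta|<2w$. They satisfy $\g_+-\g_-=2\pi i\rho_k(1+O(\theta^2))$.
\end{lemma}
\begin{proof}
Put $t=\sqrt h\,s/r_0$. By \eqref{F-overlap}, $|\xi_t|\ge|s|/2$ and $|\omega|\le Ce^{2\theta|s|}$, the integrand is $O(h^{-1}e^{-s^2/20})$. This proves the first claim and lets us restrict to $|s|\le h^{-\delta/4}$. By Lemma \ref{L-div} and \eqref{F-Xi},
\[
Y_t=-\frac ih\Big[\Psi_t-\sqrt hGD\Psi_t+\frac{i\sqrt h}r\,c_tq_\n\Psi_t+O(\theta^2)\Big].
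\]
The time derivatives of $k_t$ are $O(r_0)$, and $t=O(\theta|s|)$. So $|\xi_t|^2-s^2$ and $\alpha(t)$ have the form $ps^3+O(\theta^2s^4)$, and $\log\omega$ has the form $ps+O(\theta^2\langle s\rangle^2)$. Each $p$ here is a number of size $O(\theta)$ independent of $s$. Next, $\langle\psi_0,\psi_t\rangle=1+O(t^2)$ and $G(k_t)\psi_0=O(t)$. Finally $\langle g,W(\xi)g\rangle=e^{-|\xi|^2/4}$, and $\langle g,W(\xi)\kappa g\rangle$ is $e^{-|\xi|^2/4}$ times a linear function of $\xi$. Altogether,
\[
-\omega\,\langle\Psi_0,W_tY_t\rangle=\frac ih\,e^{-s^2/4}\big(1+p_1s+p_3s^3+O(\theta^2\langle s\rangle^C)\big).
\]
The odd terms integrate to zero, and $\frac ih\cdot\frac{\sqrt h}{r_0}\cdot2\sqrt\pi=2\pi i\rho_k$.
\end{proof}

\subsection{The spectral measures. End of the proof of Theorem \ref{T-window}}

\begin{proposition}\label{P-local}
Let $k\in\Sigma_0$. If $k$ lies on a closed orbit $\gamma$, put $\Delta=h^{-2\delta}U_\gamma$ and $d_j=|\sin(\Theta_\gamma(\zeta_j)/2)|$. Then
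\[
\frac{\nu_k(J)}{\rho_k}=\zeta_2-\zeta_1+\frac{2\pi h}{t_\gamma}\Big[\saw\Theta_\gamma(\zeta)\Big]_{\zeta_1}^{\zeta_2}
+O\Big(w\theta^2+\frac w{t_*}+\frac h{t_\gamma}\sum_{j=1,2}\min\Big\{1,\frac\Delta{d_j}\Big\}\Big).
\]
Otherwise the same formula holds without the terms containing $t_\gamma$.
\end{proposition}
\begin{proof}
Let $\mathcal C_\eta$ be the positively oriented boundary of $[\zeta_1,\zeta_2]\times[-w,w]$ with the points $|\im\zeta|<\eta$ removed. Pleijel's inequality (Lemma \ref{L-Pl}) gives
\begin{equation}\label{F-Pl}
\nu_k(J)=-\frac1{2\pi i}\int_{\mathcal C_\eta}\g\,d\zeta+O\Big(\eta\sum_j|\g(\zeta_j+i\eta)|\Big).
\end{equation}

\emph{The orbit is not closed, or $t_\gamma>t_*+t_1$.} Take $\eta=wt_1/t_*$. For $\pm\im\zeta\ge\eta$ we have $\omega(\pm t_*)=O(h^\infty)$. So \eqref{F-Green} and \eqref{F-overlap} give $\g=\g_\pm+O(h^\infty)$. We deform the two halves of the contour to the real axis. By Lemma \ref{L-gpm},
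\[
\nu_k(J)=\frac1{2\pi i}\int_{\zeta_1}^{\zeta_2}(\g_+-\g_-)\,d\zeta+O(\eta\rho_k)=\rho_k\big(\zeta_2-\zeta_1+O(w\theta^2+w/t_*)\big).
\]
If the orbit is closed, the term with $\saw$ is $O(h/t_*)$ and may be added.

\emph{The orbit is closed and $t_\gamma\le t_*+t_1$.} Lemma \ref{L-div} then applies on the whole orbit, and $\Delta\le Ch^{2\delta}$. After one period $W_t$ is multiplied by $e^{iS_\gamma/h}$ and $\psi_t$ by the Berry phase factor. The angle $\vartheta$ changes by $\pm2\pi$, because $\gamma$ is a simple plane curve. By Lemma \ref{L-beta}, both $\omega W_t\Psi_t$ and $\omega W_tY_t$ are multiplied by $e^{i\widetilde\Theta}$, where $\widetilde\Theta=\Theta_\gamma(\zeta)+O(\Delta)$.

Take $\eta=C_0h\Delta/t_\gamma\in[h^2,w]$, with $C_0$ so large that $|\widetilde\Theta-\Theta_\gamma(\zeta)|\le\frac12|\im\Theta_\gamma(\zeta)|$ on $\mathcal C_\eta$. We use \eqref{F-Green} with $t=t_\gamma$ in the upper half-plane and $t=-t_\gamma$ in the lower one. In both cases, up to $O(h^\infty)$,
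\[
\g=\frac{\g_+-e^{i\widetilde\Theta}\g_-}{1-e^{i\widetilde\Theta}}=\frac{\g_++\g_-}2-\pi\rho_k\big(1+O(\theta^2)\big)\cot\frac{\widetilde\Theta}2 .
\]
Let $\mathfrak e=\rho_kht_\gamma^{-1}\sum_j\min\{1,\Delta/d_j\}$. The error in \eqref{F-Pl} is $O(\mathfrak e)$. The first term of $\g$ is holomorphic, so it contributes $O(\eta\rho_k)=O(\mathfrak e)$. The factor $O(\theta^2)$ contributes $O(\rho_kw\theta^2)$, since $\int_{\mathcal C_\eta}|\cot(\widetilde\Theta/2)|\,|d\zeta|\le C(w+h\log(1/h))$.

Replacing $\widetilde\Theta$ by $\Theta_\gamma(\zeta)$ changes the cotangent by $O(h^\infty)$ on the horizontal sides. On the vertical sides it changes by $O\big(\Delta/(d_j^2+|\im\Theta_\gamma(\zeta)|^2)\big)$. This again contributes $O(\mathfrak e)$. What remains is
\[
-\pi\rho_k\cot\frac{\Theta_\gamma(\zeta)}2=\frac{2\pi h\rho_k}{t_\gamma}\lim_{m\to\infty}\sum_{|n|\le m}\frac1{z_n-\zeta},\qquad\Theta_\gamma(z_n)=2\pi n .
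\]
By Lemma \ref{L-Pl} applied to the partial sums, it contributes
\[
\frac{2\pi h\rho_k}{t_\gamma}\,\#\{n:\zeta_1<z_n\le\zeta_2\}+O(\mathfrak e).
\]
We conclude with $\lfloor\Theta/2\pi\rfloor=\Theta/2\pi-\frac12+\saw\Theta$.
\end{proof}

In particular $\nu_k(J)=O(w\rho_k)$. We insert Proposition \ref{P-local} in Proposition \ref{P-red} and use \eqref{F-Sigma0}, \eqref{F-tstar} and $d\sigma=dy\,dt$. The result is
\[
\tau_h(\one_J)=n_0(\zeta_2-\zeta_1)+N_\osc(\zeta_2)-N_\osc(\zeta_1)+O\big(h^{1-7\delta}(\J+\K(\zeta_1)+\K(\zeta_2))\big).
\]
By \eqref{F-Kav} we can fix one endpoint at which $\K\le C\J\log(1/h)$. This proves Theorem \ref{T-window}.\qed

\section{The non-oscillating part}\label{S-smooth}

Let $\varphi$ be a real even Schwartz function such that $\widehat\varphi(s)=\int e^{is\zeta}\varphi(\zeta)\,d\zeta$ is supported in $[-1,1]$ and equals $1$ near $0$. Put $w_0=h^{1-\delta/3}$ and $\varphi_h=w_0^{-1}\varphi(\cdot/w_0)$. We need the following analogue of the short-time trace formula of \cite{DS}.

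\begin{proposition}\label{P-smooth}
The distributions $\mathfrak n_j$ are smooth near $\mu$. For $F=\one_{(-\infty,\mu]}$ and for $F=F_T$,
\[
\tau_h(F*\varphi_h)=\mathfrak n_0(F)+h\,\mathfrak n_1(F)+h^2\mathfrak n_2(F)+O(h^3).
\]
\end{proposition}

\subsection{Derivatives with respect to the field}

We say that $F$ has \emph{scale} $\eta\in(0,1]$ if $|F^{(j)}(E)|\le C_{j,m}\eta^{-j}\langle E\rangle^{-m}$ for $E\ge0$ and all $j,m$. Since $H\geq1$, the values for $E<0$ play no role. The Helffer--Sj\"ostrand formula \cite{DS} writes $F(H)$ as an integral of $R(z)=(H-z)^{-1}$ over $|\im z|\le\eta$, with a density bounded by
\begin{equation}\label{F-HS}
C_m\eta^{-1}(|\im z|/\eta)^m\langle z\rangle^{-m},
\end{equation}
where $m$ is as large as we wish.

\begin{lemma}\label{L-apriori}
If $F$ has scale $\eta$, then $\tau_h(F)$ is smooth in $h\in[-1,1]$ and $|\partial_h^j\tau_h(F)|\le C_j\eta^{-2j-1}$.
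\end{lemma}
\begin{proof}
Let $\eta'=|\im z|\le1$. Since $[x_j,H]=2i\Pi_j$ and $[x_j,\Pi_l]=i\delta_{jl}$, each commutator of $R(z)$ with $x$ costs a factor $C\langle z\rangle/\eta'$. So $R(z)$, $\Pi R(z)$ and $R(z)\Pi$ have norms $O(\langle z\rangle^C/\eta')$ in each space $\langle\eta'x\rangle^{-m}L^2$. On rapidly decaying vectors we may therefore differentiate the resolvent in $h$, with
\begin{equation}\label{F-dH}
\partial_hH=-2x_1\Pi_2,\qquad\partial_h^2H=2x_1^2 .
\end{equation}
Each derivative costs one weight and a factor $\eta'^{-2}$. Thus $\|\partial_h^jR(z)\langle x\rangle^{-j}\|\le C\langle z\rangle^C\eta'^{-2j-1}$.

By the diamagnetic inequality, the kernel of $H^{-1}$ is dominated by that of $(1-\Delta)^{-1}$. Together with the same argument at $z=0$, this gives $\|\langle x\rangle^m\partial_h^jH^{-1}\one_\E\|_2\le C_{j,m}$. We conclude by \eqref{F-HS} and
\begin{equation}\label{F-sandwich}
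\tau_h(F)=|\E|^{-1}\Tr\big[(H^{-1}\one_\E)^*\,H^2F(H)\,H^{-1}\one_\E\big].
\end{equation}
\end{proof}

\subsection{Decay before the first cyclotron period}

Fix $\chi\in C_c^\infty(\R)$ supported in the interior of $I$ and equal to $1$ near $\mu$. Put $Z_h(s)=\int\chi(E)e^{-isE}dN_h(E)$.

\begin{lemma}\label{L-decay}
For all $\alpha>0$ and $j,m$, we have $|\partial_h^jZ_h(s)|\le C\langle s\rangle^{-m}$ when $|h|\le\langle s\rangle^{-1-2\alpha}$.
\end{lemma}
\begin{proof}
Lemma \ref{L-apriori} gives $|\partial_h^jZ_h(s)|\le C\langle s\rangle^{2j+1}$. By the interpolation inequality \eqref{F-interp}, with $l=\langle s\rangle^{-3-2\alpha}$, it is enough to treat $j=0$ and large $|s|$.

Let $\varrho=|s|^{1+\alpha}$, and let $\chi_0\in C_c^\infty(\R^3)$ equal $1$ on the unit ball. Let $H'$ be obtained from $H$ by replacing $hx_1$ with $hx_1\chi_0(x/\varrho)$. The coefficients of $H-H'$ vanish for $|x|<\varrho$. The weighted bounds above give
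\[
\|(R(z)-(H'-z)^{-1})\langle x\rangle^{-m}\|\le C\varrho^{2-m}|\im z|^{-m-2}
\]
for bounded $z$. The function $F(E)=E^2\chi(E)e^{-isE}$ has scale $1/|s|$. By \eqref{F-HS}, $(F(H)-F(H'))\langle x\rangle^{-m}$ is smaller than any given power of $1/|s|$ when $m$ is large. In view of \eqref{F-sandwich}, it remains to prove the same for $\langle x\rangle^{-m}F(H')\langle x\rangle^{-m}$.

Choose a real vector-valued trigonometric polynomial $\mathbf a$ on $\T$ with $\mathbf a\cdot v\ge1$ on $\lambda^{-1}(I)$. Put
\[
\mathcal A=\tfrac12\big(\mathbf a(-i\nabla)\cdot x+x\cdot\mathbf a(-i\nabla)\big).
\]
This operator generates the flow of a bounded vector field in momentum space, so its group preserves Sobolev spaces. As $\mathbf a(-i\nabla)$ is a finite sum of lattice translations, $\mathcal A$ commutes with periodic functions. The fibres of $i[H^0,\mathcal A]$ are $\mathbf a(k)\cdot\nabla_k\widehat H(k)$. Since at most one eigenvalue lies in $I$,
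\[
\one_I(H^0)\,i[H^0,\mathcal A]\,\one_I(H^0)\ge\one_I(H^0).
\]
Consider finite sums of lattice translations multiplied by functions $c(x)$ satisfying $\partial^\beta c=O(\langle x\rangle^{-|\beta|})$. This class is stable under commutation with $\mathcal A$. It contains $[\mathcal A,\nabla]$, and it contains $hx_1\chi_0(x/\varrho)$ with seminorms $O(|h|\varrho)=O(|s|^{-\alpha})$.

Hence each iterated commutator of $H'$ with $\mathcal A$ is uniformly bounded from the Sobolev space of order one to $L^2$. In that norm, $H'-H^0$ and $[H'-H^0,\mathcal A]$ are $O(|s|^{-\alpha})$. For large $|s|$ the Mourre estimate therefore holds for $H'$, with constant $1/2$, on a fixed neighbourhood of the support of $\chi$. Theorem \ref{T-JMP} finishes the proof, because $\langle\mathcal A\rangle^m\langle x\rangle^{-m}$ is bounded.
\end{proof}

\begin{proof}[Proof of Proposition \ref{P-smooth}]
By Lemma \ref{L-decay}, the Fourier transform of $\chi\mathfrak n_j$ decays rapidly. So $\chi\mathfrak n_j$ is smooth. With $\alpha=\delta/10$, the lemma also shows that for $|s|\le1/w_0$ the second-order Taylor polynomial in $h$ approximates $Z_h(s)$ up to $O(h^3\langle s\rangle^{-m})$.

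Take a smooth $\chi_1$ equal to $1$ near $\mu$ and supported in the interior of $\{\chi=1\}$. Up to $O(h^\infty)$, we have $\tau_h((\chi_1F)*\varphi_h)=(2\pi)^{-1}\int\widehat{\chi_1F}(s)\widehat\varphi(w_0s)Z_h(s)\,ds$. As $\widehat{\chi_1F}$ is bounded, the claim holds for $\chi_1F$. The function $(1-\chi_1)F$ has scale $1$, uniformly in $T$. Convolution changes its trace by $O(h^\infty)$, and Lemma \ref{L-apriori} applies to it.
\end{proof}

\subsection{End of the proof of Theorem \ref{T-I}}\label{SS-end}

For $F=\one_{(-\infty,\mu]}$ we have
\[
\tau_h(F-F*\varphi_h)=N_h(\mu)-\int N_h(\mu+\zeta)\varphi_h(\zeta)\,d\zeta .
\]
The region $|\zeta|>w$ contributes $O(h^\infty)$, so we may insert Theorem \ref{T-window}. The affine terms cancel. Also $\int N_\osc(\zeta)\varphi_h(\zeta)\,d\zeta=0$, since the frequencies $nt_\gamma/h$ exceed $1/w_0$. By \eqref{F-Kav}, what is left is $N_\osc+O(h^{1-9\delta}(\J+\K))$.

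For the pressure, let $G_T=f_T-f_T*\varphi_h$. Integration by parts gives
\[
\tau_h(F_T-F_T*\varphi_h)=\int G_T(\zeta)N_h(\mu+\zeta)\,d\zeta,\qquad
\widehat{G_T}(s)=\frac{\mathsf R(\pi sT)}{is}\big(1-\widehat\varphi(w_0s)\big).
\]
The function $G_T$ is bounded, and it is $O(h^\infty\langle\zeta\rangle^{-m})$ for $|\zeta|\ge w$. For $T\le h^{1-2\delta/3}$ this follows from the definition, and for larger $T$ from the formula for $\widehat{G_T}$. That formula also shows that $G_T$ annihilates affine functions and that $\int G_T(\zeta)N_\osc(\zeta)\,d\zeta=P_\osc$. By Theorem \ref{T-window} and \eqref{F-Kav}, the trace above is $P_\osc+O(h^{2-10\delta}\J)$.

We add Proposition \ref{P-smooth} and recall that $\J\ge ch$. Since $\delta$ is arbitrary, Theorem \ref{T-I} follows.\qed

\section{The extremal orbits}\label{S-LK}

In this section we assume Hypothesis \ref{H-II}, so that $\J=O(h\log(1/h))$. Theorem \ref{T-II} will follow from the next statement.

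\begin{proposition}\label{P-LK}
For $|\zeta|\le w$ we have $N_h(\mu+\zeta)=c_h+n_0\zeta+N_\LK(\zeta)+O(h^{2-11\delta})$.
\end{proposition}
\begin{proof}
By Theorem \ref{T-window}, it suffices to show that $\K(\zeta)=O(h^{1-3\delta})$ and $N_\osc(\zeta)=N_\LK(\zeta)+O(h^{2-3\delta})$. Write $\Theta=\Theta_\gamma(\zeta)$. The set $\{U\ge h^{2\delta}\}\subset\Orb$ has length at most $h^{-2\delta}\J$, so its contribution to both quantities is acceptable.

\emph{Derivatives along $\Orb$.} The field $\mathbf x=b-(b\cdot v)\n/r$ is tangent to $\Sigma$ and satisfies $b\cdot\mathbf x=1$. So $(\oint f\,dt)'=\oint\operatorname{div}_\sigma(f\mathbf x)\,dt$. For smooth $f$, the $j$th derivative of $\oint f\,dt$ is therefore $O(\oint r^{-2j}dt)$. This applies to $t_\gamma$, to $\oint\mathfrak m\,dt$ and to $S'=-\oint b\cdot v\,dt$. By Stokes' theorem it also applies to the derivative of the Berry phase. In the same way, $|\nabla u|\le Cu/r$ gives $|U'|\le C\oint ur^{-2}dt$.

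On $\{U\le4h^{2\delta}\}$ we have $h/r^2\le2u\le CU$ along each orbit, and $t_\gamma\le C/h$. So this set is compact in $\Orb$, and on it
\begin{equation}\label{F-der}
|U'|\le CU^2/h,\qquad|h\Theta'-S'|\le Ch^\delta,\qquad|h\Theta''|\le CU/h .
\end{equation}

\emph{Away from the extremal orbits.} Outside a fixed small neighbourhood of them, \eqref{F-der} gives $|\Theta'|\ge c/h$. Consider an interval of length $h$ centred at such a point with $U\le h^{2\delta}$. On it $U$ and $\Theta'$ vary by bounded factors, and $\Theta$ varies by at least $c$. Its contribution to $\K(\zeta)$ is thus at most $C\log(1/h)\int U\,dy$. A covering with bounded overlap gives a total of $O(\J\log(1/h))$.

Let $\chi_2$ be the product of a fixed cut-off vanishing near the extremal orbits and a smooth function of $h^{-2\delta}U$ which is $1$ on $[0,1]$ and $0$ beyond $2$. One integration by parts and \eqref{F-der} give
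\[
\Big|\int\chi_2e^{in\Theta}dy\Big|\le\frac1n\int\Big(\frac{|\chi_2'|}{|\Theta'|}+\frac{\chi_2|\Theta''|}{\Theta'^2}\Big)dy\le\frac Cn\Big(h+\int U\,dy\Big)\le\frac{C\J}n .
\]
The contribution to $N_\osc(\zeta)$ is $O(h\J)$.

\emph{Near an extremal orbit $\gamma$.} Here $U=O(h)$, and $h\Theta=S+O(w)$ with all derivatives. So $h\Theta$ has one non-degenerate critical point. Its critical value is $h\Theta_c=h\Theta_\gamma(\zeta)+O(w^2)$, and its second derivative there is $S''_\gamma+O(w)$. In a Morse coordinate, the contribution to $\K(\zeta)$ is at most
\[
C\sqrt h\int_0^{C/h}\min\Big\{1,\frac h{|\sin((\Theta_c\pm s)/2)|}\Big\}\frac{ds}{\sqrt s}\le Ch\log(1/h).
\]
Stationary phase with the large parameter $n/h$ gives, for the localized integral of $e^{in\Theta}$,
\[
\Big(\frac{2\pi h}{n|S_\gamma''|}\Big)^{1/2}\Big(e^{in\Theta_\gamma(\zeta)+i\frac\pi4\sgn S_\gamma''}+O\big(\min\{1,nh^{1-2\delta}\}\big)\Big).
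\]
We take imaginary parts, multiply by $h/(4\pi^3n)$ and sum over $n$ and $\gamma$. The result is $N_\LK(\zeta)+O(h^{2-\delta})$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T-II}]
Points 1 and 2 follow as in Subsection \ref{SS-end}, since $\int G_T(\zeta)N_\LK(\zeta)\,d\zeta=P_\LK$.

Let $T\ge h$. Then $F_T$ has scale $h$, so Lemma \ref{L-apriori} gives $\partial_h^m\cQ=O(h^{-2m-1})$ on $[h,2h]$. Point 2 and \eqref{F-interp}, with $l=h^{2+\eps}$ and $m$ large, give $\partial_h^j\cQ=O(h^{3-2j-(j+1)\eps})$. This is point 3 for $T\ge h$.

Let $h^2\le T\le h$, and put $\cQ_T=\cQ(\cdot,2T)-\cQ(\cdot,T)$. We insert Proposition \ref{P-LK} in
\[
P(h,2T)-P(h,T)=\int(f_{2T}-f_T)(\zeta)\,N_h(\mu+\zeta)\,d\zeta .
\]
The kernel is odd, has $L^1$ norm $O(T)$, and is negligible for $|\zeta|>w$. The affine terms give $P_0(2T)-P_0(T)+O(T^3)$, and $N_\LK(\zeta)$ gives the increment of $P_\LK$. The increments of $P_1$ and $P_2$ are $O(T^2)$, because $\mathfrak n_1$ and $\mathfrak n_2$ are smooth near $\mu$. Therefore
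\begin{equation}\label{F-QT}
\cQ_T=O(h^{2-\eps}T)\quad\text{on }[h,2h].
\end{equation}
The $m$th derivative of $P_\LK$ is $O((hT)^{-m})$. So Lemma \ref{L-apriori} gives $\partial_h^m\cQ_T=O(T^{-2m-1})$. Now \eqref{F-interp} with $l=h^\eps T^2$ yields $\partial_h^j\cQ_T=O(h^{2-(j+1)\eps}T^{1-2j})$. We sum this over $T,2T,4T,\dots$ until the temperature reaches $h$.
\end{proof}

\section{The magnetization down to zero temperature}\label{S-zero}

We now prove Theorem \ref{T-III}. The strips confine the motion in the direction $e_1$ to distances $O(1/h)$, and we express this through an almost conserved operator. We write $\dot A=i[H,A]$, so that $\dot x=2\Pi$.

\subsection{An almost conserved coordinate}

On $\{|\lambda-\mu|<c\}$, subtract from $k_2$ its infimum over the component of the plane section through $k$. By Hypothesis \ref{H-III} this gives a bounded, periodic, semicontinuous function. Extending by zero and mollifying, we get a real $a\in C^\infty(\T)$ such that $c_1=1-\partial_2a$ and $c_2=\partial_1a$ vanish near $\Sigma$.

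For $c\in C^\infty(\T)$ put $c(K)=\sum_{\alpha\in\Gamma}\hat c_\alpha e^{i\alpha\cdot K}$. These bounded operators commute with periodic functions and with $K_3$, and
\[
[x_j,c(K)]=i(\partial_jc)(K),\quad[K_1,c(K)]=ih(\partial_2c)(K),\quad[K_2,c(K)]=-ih(\partial_1c)(K).
\]
Define
\[
X=x_1+h^{-1}a(K),\qquad\text{so that}\qquad\dot X=\sum_{j=1,2}\big(\Pi_jc_j(K)+c_j(K)\Pi_j\big).
\]
Since $h^{-1}[a(K),c(K)]$ is again of the form $\tilde c(K)$, with $\tilde c$ bounded in $C^\infty$, each iterated commutator of $H$ with $X$ is $H^{1/2}$-bounded uniformly in $h$.

\begin{lemma}\label{L-X}
For $E$ in a fixed neighbourhood $I_1$ of $\mu$, we have $\|\dot Xf\|\le C(\|(H-E)f\|+h\|f\|)$.
\end{lemma}
\begin{proof}
Let $c=c_j$. Since $[\Pi,c(K)]=O(h)$, it suffices to prove the bound for $c(K)f$. Indeed, $\|\Pi c(K)f\|\le C(\|(H-E)c(K)f\|+\|c(K)f\|)$. The transformations in the proof of Lemma \ref{L-trace} reduce the claim to the pair $H_k$, $c(k+\sqrt h\kappa)$. Comparing Fourier coefficients, we have in norm
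\[
c(k+\sqrt h\kappa)=\frac1{2\pi}\int_{b^\perp}c(k+\sqrt h\xi)\,W(\xi)\iota\iota^*W(\xi)^*d\xi+O(h).
\]
On the support of $c$, \eqref{F-ell} holds with $\mu+\zeta$ replaced by $E$ and with $\cP=O(1)$. Taking adjoints, we get for the corresponding $\xi$
\[
\|\iota^*W(\xi)^*f\|\le C\|\Lambda^{-1}W(\xi)^*(H_k-E)f\|+Ch\|\Lambda^{-1}W(\xi)^*f\| .
\]
The map $f\mapsto(2\pi)^{-1/2}\iota^*W(\cdot)^*f$ is an isometry, and $\int\|\Lambda^{-1}W(\xi)^*f\|^2d\xi=C\|f\|^2$. Squaring and integrating gives the claim.
\end{proof}

\subsection{Temperatures above $h^2$}

Let $\re z\in I_1$ and $\eta'=|\im z|\le1$. For all $j\ge1$,
\[
\|\ad_{hX}^j(H)\,R(z)\|\le C_j(h+h^2/\eta').
\]
For $j=1$ this is Lemma \ref{L-X}, and for $j\ge2$ the factor $h^j$ suffices. The weights $\langle hX\rangle^m$ and $\langle hx_1\rangle^m$ define equivalent norms, because $a(K)$ and its commutators with $x_1$ are bounded. So $R(z)$ and $\Pi R(z)$ have norms $O(\eta'^{-1}(1+h^2/\eta')^m)$ in $\langle hx_1\rangle^{-m}L^2$.

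By \eqref{F-dH}, a derivative in $h$ now costs $(h\eta')^{-1}$ in place of $\eta'^{-2}$. The proof of Lemma \ref{L-apriori} thus gives
\[
|\partial_h^m\tau_h(F)|\le C\eta^{-1}(h\eta)^{-m}\quad\text{if $F$ is supported in $I_1$ and has scale }\eta\ge h^2/4 .
\]
Away from $\mu$ the function $F_{2T}-F_T$ has scale $1$. Hence $\partial_h^m\cQ_T=O(T^{-1}(hT)^{-m})$ on $[h,2h]$, for $h^2\le T\le h$. Now \eqref{F-QT} and \eqref{F-interp} with $l=h^{1+\eps}T$ give $\partial_h\cQ_T=O(h^{1-2\eps})$. We sum the $O(\log(1/h))$ dyadic terms and use Theorem \ref{T-II}(3) for $T\geq h$. This proves Theorem \ref{T-III} for $T\ge h^2$.

\subsection{Temperatures below $h^2$}

Let $0<T\le T_1=h^2$ and $F=F_{T_1}-F_T$. Between these two temperatures $M_\LK$ changes by at most $Ch^{1/2}\sum_nn^{-3/2}\min\{1,nh\}=O(h)$. It remains to prove
\begin{equation}\label{F-goal}
\partial_h\tau_h(F)=O(h^{1-11\delta}).
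\end{equation}

The formula $\tau(B)=|\E|^{-1}\Tr(\one_\E B\one_\E)$ defines a normal trace on the operators commuting with the magnetic lattice translations. Let $A$ and $B$ be among $\dot x_1$, $\dot x_2$, $\dot X$ and $a(K)$. They define the correlation measure
\[
m_{A,B}(dE,dE')=\tau\big(\one_{dE}(H)\,A\,\one_{dE'}(H)\,B\big).
\]
The measure $m_{A,A}$ is positive and symmetric, and $m_{A,A}(Z\times\R)\le\|A\one_Z(H)\|^2\tau_h(\one_Z)$. The Cauchy--Schwarz inequality bounds $|m_{A,B}|$ in terms of $m_{A,A}$ and $m_{B,B}$.

Square brackets will denote divided differences. We use a formula for the magnetization (compare \cite{Be,ST}) and the $f$-sum rule:
\begin{gather}
\partial_h\tau_h(F)=\frac i2\iint\frac{\mathcal D(E,E')}{E-E'}\,dm_{\dot x_1,\dot x_2},\qquad\mathcal D=F'(E)+F'(E')-2F[E,E'],\label{F-M}\\
\iint F'[E,E']\,dm_{\dot A,\dot A}=-\tau\big(F'(H)\,i[\dot A,A]\big),\qquad A\in\{X,x_2\}.\label{F-sum}
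\end{gather}
To prove \eqref{F-M}, write $\partial_hR=Rx_1\dot x_2R=ix_1[x_2,R]+iR\dot x_1R\dot x_2R$. We insert this in the Helffer--Sj\"ostrand formula and integrate by parts in $z$ until all terms are locally of trace class. The first term has zero trace over $\E$. The second gives $i\iint F[E,E,E']\,dm_{\dot x_1,\dot x_2}$. Complex conjugation of this measure exchanges $E$ and $E'$, so taking the real part gives \eqref{F-M}.

Formula \eqref{F-sum} is the identity $\tau([F'(H)\dot A,A])=0$. For the term $a(K)$ in $A$, this is the cyclicity of $\tau$. For $x_j$ it holds because $x_j$ commutes with $\one_\E$.

Let $Z=\{|E-\mu|\le h^{2-\delta}\}$ and $\Omega=(Z\times\R)\cup(\R\times Z)$. Since $|N_\LK(\zeta)-N_\LK(\zeta')|\le Ch|\zeta-\zeta'|^{1/2}$, Proposition \ref{P-LK} gives
\[
\tau_h(\one_Z)\le\nu:=Ch^{2-11\delta}.
\]
Outside $Z$, the function $F$ and its derivatives are $O(h^\infty e^{-|E-\mu|})$, uniformly in $T$. So the complement of $\Omega$ contributes $O(h^\infty)$ to the integrals in \eqref{F-M} and \eqref{F-sum}.

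Put $\varkappa_T=F_T'[E,E']\ge0$. As $F_T'$ and $F_{T_1}'$ are monotone and bounded by $1$,
\[
|\mathcal D|\le2,\qquad|\mathcal D|\le|E-E'|\,(\varkappa_T+\varkappa_{T_1}).
\]
We have $\varkappa_T+\varkappa_{T_1}=2\varkappa_{T_1}-F'[E,E']$ and $\varkappa_{T_1}\le h^{-2}$. The right side of \eqref{F-sum} is $O(\nu)$. Therefore, uniformly in $T$,
\[
\iint_\Omega(\varkappa_T+\varkappa_{T_1})\,dm_{\dot A,\dot A}\le C\nu\big(1+h^{-2}\|\dot A\one_Z(H)\|^2\big).
\]
This is $O(\nu)$ for $A=X$, by Lemma \ref{L-X}, and $O(\nu h^{-2})$ for $A=x_2$. Finally,
\[
dm_{\dot x_1,\dot x_2}=dm_{\dot X,\dot x_2}-ih^{-1}(E-E')\,dm_{a(K),\dot x_2}.
\]
By Cauchy--Schwarz and the two bounds just obtained, the first term contributes $O(\nu/h)$ to the integral over $\Omega$ in \eqref{F-M}. The second contributes at most $h^{-1}|m_{a(K),\dot x_2}|(\Omega)=O(\nu/h)$. This proves \eqref{F-goal}.

We have shown that $|\partial_h\cQ(h,T)|\le Ch^{1-\eps}$ for all $0<T\le1$. As $T\searrow0$, $\cQ(\cdot,T)$ converges pointwise to $\cQ(\cdot,0)$, which inherits this local Lipschitz bound. Since $P_\LK$ is $C^1$ in $h$ at $T=0$, Theorem \ref{T-III} is proved.\qed

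\appendix
\section{Three standard tools}

\begin{lemma}[Pleijel \cite{Pl}]\label{L-Pl}
Let $\nu$ be a finite positive measure and $\g(\zeta)=\int(x-\zeta)^{-1}d\nu(x)$. With $\mathcal C_\eta$ as in the proof of Proposition \ref{P-local} and an absolute constant $C$,
\[
\Big|\nu((\zeta_1,\zeta_2])+\frac1{2\pi i}\int_{\mathcal C_\eta}\g\,d\zeta\Big|\le C\eta\sum_{j=1,2}|\g(\zeta_j+i\eta)| .
\]
\end{lemma}
\begin{proof}
Let $\nu$ be the unit mass at $x$, and put $s=(x-\zeta_j)/\eta$. The segment omitted at $\zeta_j$ contributes $\pm\pi^{-1}\arctan(1/s)$. If $s=0$, the discrepancy at this endpoint is $\pm1/2$. Now
\[
\arctan\frac1s=\frac s{1+s^2}+O\Big(\frac1{1+s^2}\Big)=\eta\re\g(\zeta_j+i\eta)+O\big(\eta\im\g(\zeta_j+i\eta)\big).
\]
The general case follows by integrating in $x$.
\end{proof}

\begin{theorem}[Jensen, Mourre and Perry \cite{JMP}]\label{T-JMP}
Let $H$ and $\mathcal A$ be self-adjoint, and suppose that $e^{it\mathcal A}$ acts boundedly on the domain of $H$, uniformly for $|t|\le1$. Suppose that all iterated commutators of $H$ with $\mathcal A$ are $H$-bounded. Suppose also that $\one_{I'}(H)\,i[H,\mathcal A]\,\one_{I'}(H)\ge c\one_{I'}(H)$ for an open interval $I'$ and some $c>0$. Then $\langle\mathcal A\rangle^{-m}(H-z)^{-m}\langle\mathcal A\rangle^{-m}$ is uniformly bounded for non-real $z$ with $\re z$ in a compact subset of $I'$.
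\end{theorem}

By Stone's formula, it follows that for $\chi\in C_c^\infty(I')$
\[
\|\langle\mathcal A\rangle^{-m-1}\chi(H)e^{-isH}\langle\mathcal A\rangle^{-m-1}\|\le C_m\langle s\rangle^{-m}.
\]
The constants are uniform over any family which satisfies the assumptions uniformly. To see this, apply the theorem to the direct sum of an arbitrary sequence from the family.

The last tool is the Landau--Kolmogorov inequality. On an interval of length at least $l$, and for $0\le j\le m$, Taylor's formula gives
\begin{equation}\label{F-interp}
\|f^{(j)}\|_\infty\le C_m\big(l^{-j}\|f\|_\infty+l^{m-j}\|f^{(m)}\|_\infty\big).
\end{equation}

\end{document}
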